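\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{W^{(\lambda)}}
\newcommand{\Wp}{W^{(\lambda)\prime}}
\newcommand{\Z}{Z^{(\lambda)}}
\newcommand{\Zb}{\overline{Z}^{(\lambda)}}

\begin{document}

\title[Occupation times by time reversal]{Occupation times of spectrally negative L\'evy processes by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the formulas of Landriault, Renaud and Zhou for the time that a spectrally negative L\'evy process spends below zero, either in total or before it falls under a given negative level. We take a Laplace transform in the starting point. After a time reversal, the passage below the level becomes an upward passage, which has no overshoot, and the problem reduces to one linear equation for one constant. No approximation scheme, two-sided exit identity or integral equation theory is used.
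\end{abstract}

\maketitle

\section{Introduction and results}

Consider a L\'evy process $X=(X_t)_{t\geq 0}$ that has no upward jumps and whose paths are not almost surely nonincreasing. The symbols $\p_x$ and $\e_x$ refer to the process started at $x$, and the subscript is dropped for $x=0$. Its Laplace exponent is
$$
\psi(\theta)=\log\e\left[\ee^{\theta X_1}\right]=\gamma\theta+\frac{\sigma^2}{2}\theta^2+\int_{(-\infty,0)}\left(\ee^{\theta z}-1-\theta z\ind_{(-1,0)}(z)\right)\Pi(\dd z),\quad\theta\geq0,
$$
where $(\gamma,\sigma,\Pi)$ is the L\'evy triplet. For $q\geq0$, let $\Phi(q)$ be the largest root of $\psi(\theta)=q$. We assume throughout that
$$
m=\psi'(0+)=\e[X_1]\geq0,
$$
so that $\psi(\theta)>0$ for all $\theta>0$.

Our purpose is to reprove the three results of Landriault, Renaud and Zhou \cite{LRZ11}, under their hypotheses. The first concerns an infinite time horizon.

\begin{theorem}\label{T:total}
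Let $m>0$ and $\lambda\geq0$. Then
$$
\e\left[\ee^{-\lambda\int_0^\infty\ind_{\{X_s\leq0\}}\dd s}\right]=m\,\frac{\Phi(\lambda)}{\lambda},
$$
the right-hand side being extended by continuity to $\lambda=0$.
\end{theorem}

The other two involve scale functions. For $q\geq0$, $W^{(q)}$ is the function that vanishes on $(-\infty,0)$, is continuous and strictly increasing on $[0,\infty)$, and satisfies
\begin{equation}\label{E:scale}
\int_0^\infty\ee^{-\theta x}W^{(q)}(x)\,\dd x=\frac{1}{\psi(\theta)-q},\quad\theta>\Phi(q).
\end{equation}
Set $W=W^{(0)}$ and
$$
Z^{(q)}(x)=1+q\int_0^xW^{(q)}(y)\,\dd y,\qquad\overline{Z}^{(q)}(x)=\int_0^xZ^{(q)}(y)\,\dd y.
$$

\begin{corollary}\label{C:total}
Let $m>0$, $\lambda>0$ and $x\in\reals$. Then
$$
\e_x\left[\ee^{-\lambda\int_0^\infty\ind_{\{X_s\leq0\}}\dd s}\right]=m\,\Phi(\lambda)\int_0^\infty\ee^{-\Phi(\lambda)z}W(x+z)\,\dd z.
$$
\end{corollary}

Special cases go back to \cite{dosreis,zhangwu}. For general $X$, Theorem~\ref{T:total} can also be read from the Sparre Andersen identity and the Wiener--Hopf factors, as in Ivanovs \cite{ivanovs}. Albrecher and Ivanovs \cite{AI} deduce Corollary~\ref{C:total} from the Wiener--Hopf factorization and the classical ruin formula. None of these tools is needed below.

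In the main result the clock is stopped at a first passage time. For $a\in\reals$, put
$$
\tau_a^-=\inf\{t>0\colon X_t<a\},\qquad\tau_a^+=\inf\{t>0\colon X_t>a\},
$$
with $\inf\emptyset=\infty$.

\begin{theorem}\label{T:main}
Let $m\geq0$, $\lambda\geq0$ and $b>0$. Then
\begin{align}
\e\Big[&\ee^{-\lambda\int_0^{\tau_{-b}^-}\ind_{\{X_s\leq0\}}\dd s}\Big]=\Z(b)-\lambda\,\frac{\Zb(b)}{\Z(b)}\,\W(b)\label{E:short}\\
&=\frac{m+\frac{\sigma^2}{2}\frac{A_1^{(\lambda)}(b)}{\W(b)}+\int_{-\infty}^{0}A_2^{(\lambda)}(x)\,\Pi(-\infty,x)\,\dd x}{m+\frac{\sigma^2}{2}\frac{\Wp(b)}{\W(b)}+\int_{-\infty}^{0}A_3^{(\lambda)}(x)\,\Pi(-\infty,x)\,\dd x},\label{E:long}
\end{align}
where the terms with a factor $\sigma^2$ are absent if $\sigma=0$, and
\begin{align*}
A_1^{(\lambda)}(b)&=\Z(b)\Wp(b)-\lambda\big(\W(b)\big)^2,\\
A_2^{(\lambda)}(x)&=\Z(x+b)-\Z(b)\,\W(x+b)/\W(b),\\
A_3^{(\lambda)}(x)&=1-\W(x+b)/\W(b).
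\end{align*}
\end{theorem}

Expression \eqref{E:long} is the one in \cite[Theorem 2]{LRZ11}. There the measure $\Pi(-\infty,x)\,\dd x$ on $(-\infty,0)$ is written $\int_{0+}^\infty\Pi(\dd x-y)\,\dd y$, which is the same measure by Fubini's theorem. Expressions of the compact type \eqref{E:short} are due to Loeffen, Renaud and Zhou \cite[Corollary 1]{LRZ14}.

The proof in \cite{LRZ11} squeezes the occupation time between two approximations and uses the law of the deficit at ruin. The one in \cite{LRZ14} treats paths of bounded variation first and then approximates the process. Approximation was later avoided by means of Poisson observations; see \cite{LZ,AIZ}. The closest work to ours, and the most direct route that we know of, is that of Li and Palmowski \cite{LP}, recently extended in \cite{NP}. Starting from the classical fluctuation identities, they solve the two-sided exit problem under an arbitrary killing rate in terms of solutions of Volterra equations. To extract \eqref{E:short}, one solves these equations for a step function, sends the upper barrier to infinity, identifies two limiting constants, and adds the contributions of $\{\tau_{-b}^-<\infty\}$ and $\{\tau_{-b}^-=\infty\}$.

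Those later papers prove more general results. For Theorem~\ref{T:main}, however, all the steps just listed can be omitted, together with the exit identities on which they rest. We compute the Laplace transform of the expectation as a function of the starting point. It contains one unknown constant, which is found by integrating the inverted formula. The argument is the same for $m=0$ and $m>0$ and for every type of path, and it uses nothing about scale functions beyond their definition. The equality of \eqref{E:short} and \eqref{E:long} is a separate calculation with Laplace transforms.

The ingredients are classical. The first step is Kac's identity (see \cite{FP}), which also underlies the equations of \cite{LP}. Lemma~\ref{L:reversal} is a transformed version of the potential density of Suprun \cite{suprun} (see also \cite{bertoin97}); we prove it directly, by the familiar duality argument. Transforming in the initial capital is a standard device of ruin theory. Our contribution is the short route that these ideas provide when combined.

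Section~\ref{S:prelim} lists the facts that we quote and proves two lemmas. Theorem~\ref{T:main}, Theorem~\ref{T:total} and Corollary~\ref{C:total} are proved in Sections~\ref{S:main}, \ref{S:total} and~\ref{S:cor}, and two applications are given in Section~\ref{S:appl}.

\section{Scale functions and time reversal}\label{S:prelim}

Write $\overline{X}_t=\sup_{s\leq t}X_s$ and $\underline{X}_t=\inf_{s\leq t}X_s$. We quote three standard facts.

\begin{itemize}
\item[(a)] For $y\geq0$, $\p$-almost surely $\tau_y^+<\infty$ and $X_{\tau_y^+}=y$. Moreover, $\e[\ee^{-q\tau_y^+}]=\ee^{-\Phi(q)y}$ for $q\geq0$; see \cite[Theorem VII.1]{bertoin}.
\item[(b)] Under $\p$, the reversed path $(X_t-X_{(t-s)-})_{0\leq s\leq t}$ has the law of $(X_s)_{0\leq s\leq t}$; see \cite[Lemma II.2]{bertoin}. In particular, $(X_t,X_t-\underline{X}_t)$ has the law of $(X_t,\overline{X}_t)$.
\item[(c)] If $X$ has unbounded variation, that is, if $\sigma>0$ or $\int_{(-1,0)}|z|\,\Pi(\dd z)=\infty$, then $W^{(q)}(0)=0$ and $W^{(q)}\in C^1(0,\infty)$; see \cite[Sections 2 and 3]{KKR}.
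\end{itemize}
Fact (c) serves only to pass from \eqref{E:short} to \eqref{E:long}.

Let $\widehat{f}(\theta)=\int_\reals\ee^{-\theta x}f(x)\,\dd x$, where a function given on the positive half-line is extended by zero. By \eqref{E:scale}, for $\theta>\Phi(\lambda)$,
\begin{equation}\label{E:Z}
\int_0^\infty\ee^{-\theta x}\Z(x)\,\dd x=\frac{\psi(\theta)/\theta}{\psi(\theta)-\lambda}.
\end{equation}

\begin{lemma}\label{L:reversal}
For every Borel function $f\geq0$ on $[0,\infty)$ and every $\theta>0$,
$$
\int_0^\infty\ee^{-\theta x}\,\e_x\left[\int_0^{\tau_0^-}f(X_t)\,\dd t\right]\dd x=\frac{1}{\psi(\theta)}\int_0^\infty\left(1-\ee^{-\theta y}\right)f(y)\,\dd y.
$$
\end{lemma}

\begin{proof}
Fix $t$. The substitution $y=x+X_t$, followed by (b), gives
\begin{align*}
\int_0^\infty\ee^{-\theta x}\,\e\left[f(x+X_t);\,x+\underline{X}_t\geq0\right]\dd x
&=\int_0^\infty\ee^{-\theta y}f(y)\,\e\left[\ee^{\theta X_t};\,X_t-\underline{X}_t\leq y\right]\dd y\\
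&=\int_0^\infty\ee^{-\theta y}f(y)\,\e\left[\ee^{\theta X_t};\,\overline{X}_t\leq y\right]\dd y.
\end{align*}
After integrating over $t$, it remains to check that
$$
\psi(\theta)\,\e\left[\int_0^{\tau_y^+}\ee^{\theta X_t}\,\dd t\right]=\ee^{\theta y}-1.
$$
By independence of the increments, $\ee^{\theta X_t}-\psi(\theta)\int_0^t\ee^{\theta X_s}\dd s$ is a martingale. Stop it at $n\wedge\tau_y^+$ and let $n\to\infty$. The first term is bounded by $\ee^{\theta y}$ and converges to it by (a), while the integral increases with $n$. This gives the identity.
\end{proof}

The second lemma is purely analytic. Let $\nu(y)=\Pi(-\infty,-y)$ for $y>0$. Since $m$ is finite, we have $\int_0^\infty(1\wedge y)\nu(y)\,\dd y<\infty$, and Fubini's theorem turns the formula for $\psi$ into
\begin{equation}\label{E:psi}
\frac{\psi(\theta)}{\theta}=m+\frac{\sigma^2}{2}\theta+\int_0^\infty\left(1-\ee^{-\theta y}\right)\nu(y)\,\dd y.
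\end{equation}
Accordingly, for $x>0$, define
$$
\D F(x)=mF(x)+\frac{\sigma^2}{2}F'(x)+\int_0^\infty\big(F(x)-F(x-y)\big)\nu(y)\,\dd y,
$$
without the middle term if $\sigma=0$. The case $\lambda=0$ of the next lemma appears in \cite[Section 2]{LRZ11}.

\begin{lemma}\label{L:D}
On $(0,\infty)$ we have $\D\W=\Z$ and $\D(\Z-1)=\lambda\Zb$.
\end{lemma}

\begin{proof}
Let $F$ be $\W$ or $\Z-1$. It is nondecreasing and vanishes on $(-\infty,0)$, so all the terms of $\D F$ are nonnegative. If $\sigma>0$, then $F(0)=0$ by (c), so $F'$ has transform $\theta\widehat{F}(\theta)$. By Tonelli's theorem and \eqref{E:psi}, $\D F$ has transform $\psi(\theta)\widehat{F}(\theta)/\theta$. In view of \eqref{E:scale} and \eqref{E:Z}, both identities hold almost everywhere.

They hold everywhere because $\D F$ is continuous, by dominated convergence. Indeed, let $x$ range over a compact subset of $(0,\infty)$. If $X$ has bounded variation, then $F(x)-F(x-y)$ is bounded and $\nu$ is integrable. Otherwise $F\in C^1(0,\infty)$ by (c), and $F(x)-F(x-y)$ is bounded by a constant times $1\wedge y$.
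\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

Shift space by $b$, so that the barrier is at $0$. For $t<\tau_0^-$, let
$$
T_t=\int_t^{\tau_0^-}\ind_{\{X_s\leq b\}}\,\dd s
$$
be the occupation time still to come, with $T_0=0$ if $\tau_0^-=0$. Put $u(x)=\e_x[\ee^{-\lambda T_0}]$ for $x\geq0$. We have to compute $u(b)$.

\subsection{Proof of \eqref{E:short}}

Lemma~\ref{L:reversal}, applied to $\ind_{[0,b]}$, shows that $T_0<\infty$ $\p_x$-almost surely for almost every $x$. When $T_0<\infty$, differentiating $t\mapsto\ee^{-\lambda T_t}$ gives
$$
1-\ee^{-\lambda T_0}=\lambda\int_0^{\tau_0^-}\ind_{\{X_t\leq b\}}\,\ee^{-\lambda T_t}\,\dd t.
$$
Hence, by the Markov property at time $t$, for almost every $x\geq0$,
$$
1-u(x)=\e_x\left[\int_0^{\tau_0^-}f(X_t)\,\dd t\right],\quad\text{where }f=\lambda u\ind_{[0,b]}.
$$
Set $c=\lambda\int_0^bu(y)\,\dd y$ and $g=\lambda u\ind_{(b,\infty)}$, so that $f=\lambda u-g$. Lemma~\ref{L:reversal} now reads
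$$
\psi(\theta)\left(\frac1\theta-\widehat{u}(\theta)\right)=c-\lambda\widehat{u}(\theta)+\widehat{g}(\theta).
$$
Thus, for $\theta>\Phi(\lambda)$,
$$
\widehat{u}(\theta)=\frac{\psi(\theta)/\theta-c-\widehat{g}(\theta)}{\psi(\theta)-\lambda}.
$$
By \eqref{E:scale} and \eqref{E:Z}, this means that, for almost every $x>0$,
\begin{equation}\label{E:u}
u(x)=\Z(x)-c\,\W(x)-\int_0^x\W(x-y)g(y)\,\dd y.
\end{equation}
The last term vanishes for $x\leq b$. Multiplying by $\lambda$ and integrating over $[0,b]$, we obtain $c=\lambda\Zb(b)-c\,(\Z(b)-1)$, that is,
$$
c=\lambda\,\frac{\Zb(b)}{\Z(b)}.
$$
So \eqref{E:short} is \eqref{E:u} at the point $x=b$.

Finally, \eqref{E:u} holds at every $x>0$, because its right-hand side is continuous and $u$ is right-continuous. To see the latter, let $\rho=\tau_{x+\epsilon}^+$ with $\epsilon>0$. At time $\rho$ the process is at $x+\epsilon$ and has accumulated an occupation time of at most $\rho$. The strong Markov property therefore gives
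$$
|u(x)-u(x+\epsilon)|\leq1-\e_x\left[\ee^{-\lambda\rho};\,\rho<\tau_0^-\right].
$$
This tends to $0$ with $\epsilon$, since $\rho\to0$ in probability by (a), while $\tau_0^->0$ $\p_x$-almost surely.

\subsection{Conclusion of the proof}

Let $N$ and $M$ be the numerator and the denominator in \eqref{E:long}, and substitute $x=-y$ in the integrals. Comparing term by term with the definition of $\D$, and using $Z^{(\lambda)\prime}=\lambda\W$ and then Lemma~\ref{L:D}, we find
$$
M=\frac{\D\W(b)}{\W(b)}=\frac{\Z(b)}{\W(b)},\qquad\Z(b)M-N=\D(\Z-1)(b)=\lambda\Zb(b).
$$
Hence $N/M=\Z(b)-\lambda\Zb(b)/M$ equals the right-hand side of \eqref{E:short}.\qed

\section{Proof of Theorem~\ref{T:total}}\label{S:total}

Without a barrier, no time reversal is needed. For $\lambda=0$ both sides equal $1$, so let $\lambda>0$. Put
$$
S_t=\int_t^\infty\ind_{\{X_s\leq0\}}\,\dd s,\qquad v(x)=\e_x\left[\ee^{-\lambda S_0}\right],\quad x\in\reals.
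$$
By the law of large numbers $X_t\to\infty$, so $S_0<\infty$ and $v(x)\uparrow1$ as $x\uparrow\infty$. By (a) and the strong Markov property at $\tau_0^+$, we have $v(x)=\ee^{\Phi(\lambda)x}v(0)$ for $x\leq0$.

Differentiate $t\mapsto\ee^{-\lambda S_t}$, integrate over $[0,1]$ and apply the Markov property, as before. This gives
$$
\e_x[v(X_1)]-v(x)=\int_0^1\e_x[f(X_t)]\,\dd t,\quad\text{where now }f=\lambda v\ind_{(-\infty,0]}.
$$
For $0<\theta<\Phi(\lambda)$, both $\widehat{v}(\theta)$ and $\widehat{f}(\theta)$ are finite. For any Borel $h\geq0$, the function $x\mapsto\e_x[h(X_t)]$ has transform $\ee^{t\psi(\theta)}\widehat{h}(\theta)$. Taking transforms and cancelling the factor $\ee^{\psi(\theta)}-1$, we get
\begin{equation}\label{E:v}
\psi(\theta)\,\widehat{v}(\theta)=\widehat{f}(\theta)=\frac{\lambda v(0)}{\Phi(\lambda)-\theta}.
\end{equation}
As $\theta\downarrow0$, we have $\psi(\theta)/\theta\to m$ and
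$$
\theta\,\widehat{v}(\theta)=\frac{\theta v(0)}{\Phi(\lambda)-\theta}+\int_0^\infty\ee^{-r}v(r/\theta)\,\dd r\longrightarrow1.
$$
Therefore $m=\lambda v(0)/\Phi(\lambda)$.\qed

\section{Proof of Corollary~\ref{C:total}}\label{S:cor}

With $v(0)$ known, \eqref{E:v} becomes
$$
\widehat{v}(\theta)=\frac{m\,\Phi(\lambda)}{\psi(\theta)\,(\Phi(\lambda)-\theta)},\quad0<\theta<\Phi(\lambda).
$$
By \eqref{E:scale} and Tonelli's theorem, this is also the transform of the continuous function $x\mapsto m\,\Phi(\lambda)\int_0^\infty\ee^{-\Phi(\lambda)z}W(x+z)\,\dd z$. The two functions agree almost everywhere, by uniqueness of the two-sided Laplace transform. Since $v$ is monotone, they agree everywhere.\qed

\section{Applications}\label{S:appl}

\subsection{Brownian motion with drift}

Let $\Pi=0$, $\sigma>0$ and $\lambda>0$, and put $\delta=\sqrt{m^2+2\lambda\sigma^2}$. Inverting \eqref{E:scale} gives $\W(x)=(2/\delta)\,\ee^{-mx/\sigma^2}\sinh(\delta x/\sigma^2)$ for $x\geq0$. Lemma~\ref{L:D} supplies the other two functions:
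$$
\Z=m\W+\frac{\sigma^2}{2}\Wp,\qquad\lambda\Zb=m(\Z-1)+\frac{\sigma^2}{2}\lambda\W.
$$
Substituting in \eqref{E:short} yields
$$
\e\left[\ee^{-\lambda\int_0^{\tau_{-b}^-}\ind_{\{X_s\leq0\}}\dd s}\right]=\frac{\delta\,\ee^{-mb/\sigma^2}+2m\sinh(\delta b/\sigma^2)}{\delta\cosh(\delta b/\sigma^2)+m\sinh(\delta b/\sigma^2)}.
$$
For $m=0$ and $\sigma=1$ this is the classical value $1/\cosh(b\sqrt{2\lambda})$. For $m>0$ it tends to $2m/(\delta+m)=m\Phi(\lambda)/\lambda$ as $b\to\infty$, in agreement with Theorem~\ref{T:total}.

\subsection{Insurance risk models}

Suppose that $X$ is the surplus of an insurer who is inspected at the epochs of an independent Poisson process of rate $\lambda$, as in \cite{AIZ}. The business is closed when an inspection finds a nonpositive surplus, or as soon as the surplus falls below $-b$. Given $X$, the probability that it is not closed by an inspection is $\exp(-\lambda\int_0^{\tau_{-b}^-}\ind_{\{X_s\leq0\}}\dd s)$. Since \eqref{E:u} holds for every positive starting point, an insurer with initial surplus $x\in(-b,0]$ is closed by an inspection with probability
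$$
1-\Z(x+b)+\lambda\,\frac{\Zb(b)}{\Z(b)}\,\W(x+b).
$$

\end{document}
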